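\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\title{Pattern Avoidance Over a Hypergraph\\ by Greedy Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathrm{Av}_{n,\Lambda}(\pi)}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{step}{Step}
\numberwithin{theorem}{section}

\begin{document}

\maketitle

\begin{abstract}
Marcus and Tardos proved that only exponentially many $n$-permutations avoid a given $k$-permutation $\pi$. Fishelson and Gunby extended this to permutations that must avoid $\pi$ only on the edges of a $k$-uniform hypergraph $\Lambda$. We give short proofs of both of their main theorems by coloring the positions of a permutation so that every color class avoids $\pi$. The Marcus-Tardos theorem is the only result we quote.

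For random $\Lambda$ with edge probability $\alpha\ge n^{1-k}$, we recover the estimate $\exp(O(n))\alpha^{-\frac{n}{k-1}}$, from above and below, for the expected number of such permutations. The proof uses no $0$-$1$ matrices and no supersaturation.

For fixed $\Lambda$ covered by cliques of size $L$, with each vertex in a bounded number of them, we obtain the upper bound $O(n/L)^n$ without hypergraph containers. This is sharp, and it removes a factor of $\log^{2+\epsilon}n$ from the base of the earlier bound, answering a question of Fishelson and Gunby.
\end{abstract}

\section{Introduction}

We begin with the basic definition. Write $[n]=\{1,\dots,n\}$.

\begin{mydef}
Let $\pi\in S_k$ and $\sigma\in S_n$. A {\bf copy} of $\pi$ in $\sigma$ is a set of positions $\{x_1<\dots<x_k\}\subseteq[n]$ for which $\sigma(x_1),\dots,\sigma(x_k)$ have the same relative order as $\pi(1),\dots,\pi(k)$. We write $N(\sigma)$ for the number of copies, and say that $\sigma$ {\bf avoids} $\pi$ if $N(\sigma)=0$.
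\end{mydef}

The following statement was long known as the Stanley-Wilf conjecture. Klazar \cite{K} reduced it to a conjecture of F\"uredi and Hajnal \cite{FH} on $0$-$1$ matrices, which Marcus and Tardos proved in 2004.

\begin{theorem}[Marcus-Tardos \cite{MT}]\label{MT}
For every permutation $\pi$ there is a constant $c=c(\pi)\ge1$ such that, for all $j\ge0$, at most $c^j$ permutations of length $j$ avoid $\pi$.
\end{theorem}

Ferber asked what happens when copies are forbidden only at prescribed sets of positions (see \cite{FG}).

\begin{mydef}
For a $k$-uniform hypergraph $\Lambda$ on $[n]$, we say that $\sigma$ {\bf $\Lambda$-avoids} $\pi$ if no copy of $\pi$ in $\sigma$ is an edge of $\Lambda$. The set of such $\sigma\in S_n$ is denoted $\Av$.
\end{mydef}

Fishelson and Gunby \cite{FG} estimated $|\Av|$ in two settings. For random $\Lambda$, they proved a supersaturation form of the F\"uredi-Hajnal bound, used it in a recursion that counts matrices with few copies of $\pi$, and returned to permutations by a further contraction. For fixed $\Lambda$ covered by cliques, they combined a balanced supersaturation lemma with repeated applications of the container theorem \cite{BMS,ST}. To our knowledge, these are the only earlier proofs.

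In this paper we replace both arguments by one. A permutation that splits into $\pi$-avoiding color classes is easy to describe: we list the colors of its positions, the colors of its values, and the pattern of each class. For fixed $\Lambda$, the cliques supply such a coloring. For random $\Lambda$, we color the positions at random and then greedily split the classes until no copy is monochromatic.

The individual tools are known. Counting by the colors of positions and values is the usual bound for merges of permutation classes, due to Albert \cite{A} and B\'ona \cite{B1}; see also Claesson, Jel\'inek and Steingr\'imsson \cite[Lemma 4]{CJS}. The last paper colors permutations greedily from left to right, and B\'ona \cite{B2} refined its bound by encoding a permutation as a pair of words. Our greedy step is the standard proof that a graph with $n$ vertices and $m$ edges has chromatic sum at most $n+m$ (see \cite{TEAMS}). The formula \eqref{linexp} for the expectation and the construction in Lemma \ref{blocks} come from \cite{FG}. What we add is Proposition \ref{key} and the observation that coloring suffices for both theorems.

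\section{Main Results}

Throughout, $n\ge1$, $k\ge2$ and $\pi\in S_k$, and $c$ is the constant of Theorem \ref{MT}. References to \cite{FG} follow the numbering of its arXiv version. Our first result is \cite[Theorem 2.1]{FG}, with explicit constants.

\begin{theorem}\label{random}
Let $\alpha\in(0,1]$, and let each $k$-subset of $[n]$ be an edge of $\Lambda$ independently with probability $\alpha$. Then
\[\E|\Av|\le(14c)^n\,\alpha^{-\frac{n}{k-1}}.\]
If $\alpha\ge n^{1-k}$, and in particular if $\alpha\ge n/\binom nk$, then also
\[\E|\Av|\ge30^{-n}\,\alpha^{-\frac{n}{k-1}}.\]
\end{theorem}

\begin{remark}
The case $\alpha=1$ is Theorem \ref{MT} itself, so every proof must either quote that theorem or reprove it. The proof in \cite{FG} quotes its matrix form.
\end{remark}

Fishelson and Gunby derive Theorem \ref{random} from the next statement, \cite[Theorem 2.3]{FG}. For us it is a by-product.

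\begin{theorem}\label{few}
For $0\le m\le\binom nk$, let $S_n(m,\pi)$ count the $\sigma\in S_n$ with $N(\sigma)\le m$, and put $\rho=\max(1,m/n)^{1/(k-1)}$. Then
\[(\rho/11)^n\le S_n(m,\pi)\le(39c\rho)^n.\]
\end{theorem}

For fixed $\Lambda$ we prove a strengthening of \cite[Theorem 2.4]{FG}. A clique is a set of vertices all of whose $k$-subsets are edges.

\begin{theorem}\label{fixed}
Suppose that the $k$-uniform hypergraph $\Lambda$ on $[n]$ has a family of cliques of size $L$ such that every vertex lies in at least one and at most $\Delta$ of them. Then
\[|\Av|\le\left(\frac{c\Delta n}{L}\right)^n.\]
\end{theorem}

\begin{remark}
The bound in \cite{FG}, for $\Delta=O(1)$, is $O\big(n\log^{2+\epsilon}n/L\big)^n$, and the removal of the logarithm is posed there as an open problem. Theorem \ref{fixed} also holds for $k=1$, since then $\Av$ is empty.
\end{remark}

The upper bounds in Theorems \ref{random} and \ref{few} come from a single inequality. A \emph{coloring} is any function $\chi$ with domain $[n]$. Let $N_\chi(\sigma)$ be the number of \emph{monochromatic} copies of $\pi$ in $\sigma$, that is, copies on which $\chi$ is constant.

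\begin{proposition}\label{key}
For every integer $r\ge1$ and every coloring $\chi:[n]\to[r]$,
\[\sum_{\sigma\in S_n}e^{-N_\chi(\sigma)}\le(7cr)^n.\]
\end{proposition}

In Section \ref{averaging} we deduce those two upper bounds from Proposition \ref{key}, which we prove in Section \ref{mono}. Section \ref{lower} gives the matching lower bounds. In Section \ref{cliques} we prove Theorem \ref{fixed} and show that it is sharp.

\section{Averaging Over Colorings}\label{averaging}

\begin{proof}[Deduction of the upper bounds in Theorems \ref{random} and \ref{few}]
Choose the coloring $\chi:[n]\to[r]$ uniformly at random. A given $k$-set is monochromatic with probability $r^{1-k}$, so $\E_\chi N_\chi(\sigma)=N(\sigma)/r^{k-1}$. By Jensen's inequality and Proposition \ref{key},
\begin{equation}\label{average}
\sum_{\sigma\in S_n}e^{-N(\sigma)/r^{k-1}}\le\E_\chi\sum_{\sigma\in S_n}e^{-N_\chi(\sigma)}\le(7cr)^n.
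\end{equation}

In Theorem \ref{random}, each copy of $\pi$ in $\sigma$ independently fails to be an edge with probability $1-\alpha$. Hence, with the convention $0^0=1$,
\begin{equation}\label{linexp}
\E|\Av|=\sum_{\sigma\in S_n}(1-\alpha)^{N(\sigma)}.
\end{equation}
Take $r=\lceil\alpha^{-1/(k-1)}\rceil\le2\alpha^{-1/(k-1)}$. Then $1-\alpha\le e^{-\alpha}\le e^{-1/r^{k-1}}$, so \eqref{average} bounds \eqref{linexp} by $(7cr)^n\le(14c)^n\alpha^{-n/(k-1)}$.

In Theorem \ref{few}, take $r=\lceil\rho\rceil\le2\rho$. Then $m/r^{k-1}\le n$, so every $\sigma$ with $N(\sigma)\le m$ contributes at least $e^{-n}$ to the left side of \eqref{average}. Thus $S_n(m,\pi)\le(14ec\rho)^n\le(39c\rho)^n$.
\end{proof}

\section{Permutations with Few Monochromatic Copies}\label{mono}

We first count permutations with no monochromatic copy at all. Below, $f$ colors the positions and $g$ colors the values.

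\begin{lemma}\label{merge}
For any colorings $f$ and $g$ of $[n]$, at most $c^n$ permutations $\sigma\in S_n$ satisfy both $g\circ\sigma=f$ and $N_f(\sigma)=0$.
\end{lemma}

\begin{proof}
For each color $j$, such a $\sigma$ maps $f^{-1}(j)$ bijectively onto $g^{-1}(j)$. This bijection is determined by the relative order of its values, which is a $\pi$-avoiding permutation of length $|f^{-1}(j)|$. By Theorem \ref{MT}, there are at most $\prod_jc^{|f^{-1}(j)|}=c^n$ possibilities for $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $\phi:[n]\to\mathbb{Z}_{\ge0}$, write $|\phi|=\sum_v\phi(v)$.

\begin{step}
We split the classes of $\chi$ greedily. Given $\sigma$, assign labels $\phi(1),\dots,\phi(n)\in\mathbb{Z}_{\ge0}$ from left to right. At position $v$, each $\chi$-monochromatic copy that ends at $v$ forbids one label, namely the label already given to its first position. Let $\phi(v)$ be the least label that is not forbidden.

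Then $\phi(v)$ is at most the number of $\chi$-monochromatic copies ending at $v$, so
\begin{equation}\label{greedy}
|\phi|\le N_\chi(\sigma).
\end{equation}
Also, the two ends of any $\chi$-monochromatic copy have different labels. Hence no copy is monochromatic under the coloring by pairs $f=(\chi,\phi)$.
\end{step}

\begin{step}
We count. Define the \emph{code} of $\sigma$ to be the triple $(\phi,\phi',\chi')$, where $\phi'=\phi\circ\sigma^{-1}$ and $\chi'=\chi\circ\sigma^{-1}$. Since $\chi$ is fixed, the code determines $f=(\chi,\phi)$ and $g=(\chi',\phi')$. These satisfy $g\circ\sigma=f$ and $N_f(\sigma)=0$, so by Lemma \ref{merge} at most $c^n$ permutations share any one code.

As $|\phi'|=|\phi|$, inequality \eqref{greedy} gives $e^{-N_\chi(\sigma)}\le e^{-|\phi|/2}e^{-|\phi'|/2}$. Summing over all $\chi':[n]\to[r]$ and all $\phi,\phi':[n]\to\mathbb{Z}_{\ge0}$, we get
\[\sum_{\sigma\in S_n}e^{-N_\chi(\sigma)}\le c^n\sum_{\chi',\phi,\phi'}e^{-|\phi|/2}e^{-|\phi'|/2}=c^nr^n\Big(\sum_{j\ge0}e^{-j/2}\Big)^{2n}.\]
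Finally, $\big(\sum_{j\ge0}e^{-j/2}\big)^2=(1-e^{-1/2})^{-2}<7$.\qedhere
\end{step}
\end{proof}

\section{The Lower Bounds}\label{lower}

Here we use the block permutations of \cite[Section 5.2]{FG}, with a shorter computation.

\begin{lemma}\label{blocks}
For every integer $a$ with $1\le a\le n$, at least $\left(\frac a{2e}\right)^n$ permutations $\sigma\in S_n$ satisfy $N(\sigma)\le n(a^{k-1}-1)$.
\end{lemma}

\begin{proof}
Reversing the order of the values in both $\pi$ and $\sigma$ does not change the copies, so we may assume $\pi(1)>\pi(k)$. Cut $[n]$ into $q=\lceil n/a\rceil\le2n/a$ intervals of sizes $n_1,\dots,n_q\le a$. Let $\cF$ be the set of permutations that map each interval to itself. The multinomial coefficient $n!/\prod_in_i!$ is at most $q^n$, and $n!\ge(n/e)^n$, so
\[|\cF|=\prod_in_i!\ge\frac{n!}{q^n}\ge\left(\frac a{2e}\right)^n.\]
A copy $\{x_1<\dots<x_k\}$ in $\sigma\in\cF$ has $\sigma(x_1)>\sigma(x_k)$, and therefore lies in a single interval. Choosing $x_1$ first and then the other positions gives $N(\sigma)\le n(a-1)^{k-1}\le n(a^{k-1}-1)$.
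\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{random} and \ref{few}]
In Theorem \ref{few} we have $1\le\rho\le n$, so we may take $a=\lfloor\rho\rfloor\ge\rho/2$. Since $n(a^{k-1}-1)\le n(\rho^{k-1}-1)\le m$, Lemma \ref{blocks} gives
\[S_n(m,\pi)\ge\left(\frac{\rho}{4e}\right)^n\ge\left(\frac{\rho}{11}\right)^n.\]

In Theorem \ref{random}, take $a=\lfloor\alpha^{-1/(k-1)}\rfloor\ge\frac12\alpha^{-1/(k-1)}$, which is at most $n$ because $\alpha\ge n^{1-k}$. Put $D=a^{k-1}$, so that $\alpha\le1/D$. Every $\sigma$ counted in Lemma \ref{blocks} has $(1-\alpha)^{N(\sigma)}\ge e^{-n}$. Indeed, if $D=1$ then $N(\sigma)=0$, and if $D>1$ then
\[(1-\alpha)^{N(\sigma)}\ge\left(1-\frac1D\right)^{n(D-1)}=\left(1+\frac1{D-1}\right)^{-n(D-1)}\ge e^{-n}.\]
By \eqref{linexp} and $4e^2<30$, we conclude that
\[\E|\Av|\ge\left(\frac a{2e^2}\right)^n\ge30^{-n}\alpha^{-\frac{n}{k-1}}.\qedhere\]
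\end{proof}

\section{Hypergraphs Covered by Cliques}\label{cliques}

The fixed case needs only Lemma \ref{merge}.

\begin{proof}[Proof of Theorem \ref{fixed}]
Let the cliques be $K_1,\dots,K_r$. Counting incidences between vertices and cliques gives $rL\le\Delta n$. Color each $v\in[n]$ by the least index $f(v)$ such that $v\in K_{f(v)}$. A monochromatic $k$-set lies in a clique and so is an edge of $\Lambda$. Hence $N_f(\sigma)=0$ for every $\sigma\in\Av$.

There are at most $r^n$ possibilities for $g=f\circ\sigma^{-1}$, and by Lemma \ref{merge} each arises from at most $c^n$ of these permutations. Therefore $|\Av|\le(cr)^n\le(c\Delta n/L)^n$.
\end{proof}

\begin{remark}
For bounded $\Delta$, the order $n/L$ of the base is best possible for every $1\le L\le n$. Partition $[n]$ into parts $P_i$ with $L\le|P_i|<2L$, and let the edges of $\Lambda$ be the $k$-subsets of the parts. Each part is a union of at most two cliques of size $L$, so the hypothesis holds with $\Delta=2$. If $\pi$ is not increasing, every $\sigma$ that is increasing on each part $\Lambda$-avoids $\pi$; if $\pi$ is increasing, use decreasing parts instead. In either case,
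\[|\Av|\ge\frac{n!}{\prod_i|P_i|!}\ge\frac{n!}{(2L)^n}\ge\left(\frac{n}{2eL}\right)^n.\]
\end{remark}

\section{Conclusion}

Both main theorems of \cite{FG} are upper bounds of the form $O(r)^n$, where $r$ is a number of colors. In the fixed case, $r$ is the number of cliques. In the random case, $r$ is chosen so that a $k$-set is monochromatic with probability about $\alpha$, and the greedy labels pay for the monochromatic copies that remain. The matrix supersaturation theorem \cite[Theorem 2.2]{FG}, a tool in the original proof, is neither used nor reproved here.

Our argument for random $\Lambda$ concerns only the expectation of $|\Av|$. It does not address the question, raised in \cite{FG}, of how tightly this random variable is concentrated.

\begin{thebibliography}{99}

\bibitem{A} M.~H. Albert, On the length of the longest subsequence avoiding an arbitrary pattern in a random permutation, \emph{Random Structures Algorithms} 31 (2007), 227--238. arXiv:math/0505485.

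\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{B1} M. B\'ona, New records in Stanley-Wilf limits, \emph{European J. Combin.} 28 (2007), 75--85.

\bibitem{B2} M. B\'ona, A new upper bound for 1324-avoiding permutations, \emph{Combin. Probab. Comput.} 23 (2014), 717--724.

\bibitem{CJS} A. Claesson, V. Jel\'inek and E. Steingr\'imsson, Upper bounds for the Stanley-Wilf limit of 1324 and other layered patterns, \emph{J. Combin. Theory Ser. A} 119 (2012), 1680--1691. arXiv:1111.5736.

\bibitem{FG} M. Fishelson and B. Gunby, Pattern avoidance over a hypergraph, \emph{Electron. J. Combin.} 28(4) (2021), P4.52. arXiv:1906.09659.

\bibitem{FH} Z. F\"uredi and P. Hajnal, Davenport-Schinzel theory of matrices, \emph{Discrete Math.} 103 (1992), 233--251.

\bibitem{K} M. Klazar, The F\"uredi-Hajnal conjecture implies the Stanley-Wilf conjecture, in \emph{Formal Power Series and Algebraic Combinatorics (Moscow, 2000)}, Springer, 2000, 250--255.

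\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley-Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.

\bibitem{TEAMS} C. Thomassen, P. Erd\H{o}s, Y. Alavi, P.~J. Malde and A.~J. Schwenk, Tight bounds on the chromatic sum of a connected graph, \emph{J. Graph Theory} 13 (1989), 353--357.

\end{thebibliography}

\end{document}
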